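\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ow}{\mathcal{O}_w}
\newcommand{\mw}{\mathfrak{m}_w}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{The $p$-Pythagoras number of\\ finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

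\begin{abstract}
Anscombe, Dittmann and Fehm \cite{ADF} proved that the $p$-Pythagoras number is bounded on number fields.
Starting from Fehm's method for defining henselian valuation rings, we show that it is bounded on all fields of any given finite transcendence degree over $\Q$,
and that one existential formula without parameters defines the $p$-adic holomorphy ring in all of these fields.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Artin's solution of Hilbert's 17th problem has a well-known $p$-adic counterpart.
Let $p$ be a prime number and $F$ a field of characteristic zero.
A {\em $p$-valuation} on $F$ is a valuation with residue field $\F_p$ for which $p$ has the smallest positive value.
The {\em holomorphy ring} $R_p(F)$ is the intersection of the corresponding valuation rings, and is $F$ if there are none.
Squares are replaced by the values of the operator
$\gamma(T)=\frac{1}{p}\cdot\frac{T^p-T}{(T^p-T)^2-1}$:
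By theorems of Kochen and Roquette, see \cite{Kochen} and \cite[\S6]{PR}, the elements of $R_p(F)$ are exactly the quotients
\begin{equation}\label{kochen}
 \frac{G(\gamma(z_1),\dots,\gamma(z_N))}{1+p\,G'(\gamma(z_1),\dots,\gamma(z_N))},
 \qquad z_i\in F,\quad G,G'\in\Z[T_1,\dots,T_N],\quad N\in\mathbb{N}.
\end{equation}
The {\em $p$-Pythagoras number} $\pi_p(F)\in\mathbb{N}\cup\{\infty\}$, introduced in \cite[\S2.2]{ADF},
measures how complicated such representations have to be.
It is finite precisely when finitely many pairs $(G,G')$ suffice for all of $R_p(F)$.

For sums of squares, finiteness is known in every finitely generated extension of $\Q$.
This is due to Siegel for number fields and to Landau for $\Q(t)$, see \cite{Pourchet, Benoist} for the sharp bound in transcendence degree one.
In higher transcendence degree it follows from the Milnor conjecture, cf.~\cite{CTJ, Jannsen}.

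On the $p$-adic side, Anscombe, Dittmann and Fehm \cite{ADF} obtained the analogue of Siegel's theorem: $\pi_p$ is bounded on the class of number fields.
They also control its growth in finite extensions, and they note that it is finite for pseudo $p$-adically closed fields by a result of Grob.
Their bound for number fields rests on the local-global principle for central simple algebras.
To our knowledge, the finiteness of $\pi_p(F)$ has remained open for every transcendental finitely generated field $F$ that has a $p$-valuation, including $F=\Q(t)$.

We settle this problem in all transcendence degrees (Theorem \ref{thm:main} and Corollary~\ref{cor:pi}).
An {\em $\exists$-$\emptyset$-formula} is an existential formula without parameters in the language of rings.

\begin{Theorem}\label{thm:intro1}
For every prime number $p$ and every $n\geq0$ there is a constant $N$ with $\pi_p(F)\leq N$
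for all fields $F$ of transcendence degree at most $n$ over $\Q$.
Moreover, a single $\exists$-$\emptyset$-formula defines $R_p(F)$ in all of these fields.
\end{Theorem}

For instance, a function in $\Q(t_1,\dots,t_n)$ whose values at rational points are $p$-integral
has a representation \eqref{kochen} in which $N$, $G$ and $G'$ are bounded in terms of $p$ and $n$ alone.
The main step is the following statement about polynomials of arbitrary degree and height (Theorem \ref{thm:ring}):

\begin{Theorem}\label{thm:intro2}
For every prime number $p$ and every $r\geq1$ there is an $\exists$-$\emptyset$-formula $\chi$ with the following property.
If $F$ is a field of characteristic zero and $a_1,\dots,a_r\in F$, then the set $\chi(a_1,\dots,a_r,F)$ contains $\Z[a_1,\dots,a_r]$
and lies in the ring of every $p$-valuation for which $a_1,\dots,a_r$ are integral.
\end{Theorem}

The plan of the proof is taken from Fehm \cite{Fehm}, who builds on Anscombe and Koenigsmann \cite{AK}.
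There, a polynomial without zero in the residue field yields a set of integral elements.
Its difference set $U$ contains a neighborhood of zero, and after that only residue classes remain to be covered.
We replace the polynomial by a system of power sums of the kind found by Arkhipov and Karatsuba \cite{ArKa}.
Since our fields need not be henselian, we show by counting that the difference set is large.

\section{Defining sets of integral elements}
\label{sec:formulas}

\noindent
It costs little to allow more general valuations.
We fix a power $q$ of $p$ and an integer $e\geq1$, and $F$ always denotes a field of characteristic zero.
For a valuation $w$ on $F$ with $w(p)>0$ we pass to the divisible hull of the value group and write $w(p)=1$.
We denote the valuation ring by $\Ow$ and its maximal ideal by $\mw$, and we put $w(\bx)=\min_i w(x_i)$ for a tuple $\bx$.
We call $w$ {\em admissible} if its residue field embeds into $\F_q$ and $w(x)\geq1/e$ for all $x\in\mw$.
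For $q=p$ and $e=1$ these are the $p$-valuations.
In general they are the primes of type at most $(e,\log_pq)$ over $p$ in the sense of \cite{ADF}.

We use the case $F=\Q$ of our problem as an input.
By \cite[Proposition 4.5 and the proof of Proposition 3.10]{ADF} there is a positive $\exists$-$\emptyset$-formula $\zeta$ such that
\begin{equation}\label{zeta}
 \zeta(\Q)=\Z_{(p)}\quad\mbox{and}\quad\zeta(F)\subseteq\Ow\ \mbox{ for every $F$ and every admissible $w$ on $F$.}
\end{equation}

Given $m\geq3$, let $s=em$, let $d_j=(q-1)sj$ for $1\leq j\leq s$, and let $d=d_s$. Note that $d_j\geq3$.
For a tuple $\bx$ of any length we write $S_j(\bx)=\sum_ix_i^{d_j}$.
The next lemma is a simple form of the principle behind the counterexamples to Artin's conjecture on $p$-adic forms in \cite{ArKa, LM}.

\begin{Lemma}\label{lem:power}
Let $w$ be admissible and let $\bx$ be a non-zero tuple of fewer than $p^m$ elements of $F$.
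Then $w(pS_j(\bx))\leq d_jw(\bx)+m$ for some $j$.
In particular, if $w(\bx)<0$, then $w(pS_j(\bx))\leq 3w(\bx)+m$ for some $j$.
\end{Lemma}

\begin{proof}
By homogeneity we may assume that $w(\bx)=0$. Write
$$
 G(T)=1-(1-T^{(q-1)s})^s=\sum_{j=1}^sc_jT^{d_j},\qquad c_j\in\Z.
$$
Since $\mw^s\subseteq p^m\Ow$, modulo $p^m\Ow$ we have $G(x)\equiv0$ for $x\in\mw$ and $G(x)\equiv1$ for $x\in\Ow^\times$.
So $\sum_jc_jS_j(\bx)$ is congruent to the number of units among the $x_i$.
This number lies between $1$ and $p^m-1$, so its value is at most $m-1$.
Hence $w(S_j(\bx))\leq m-1$ for some $j$.
\end{proof}

Now fix $r\geq1$ and put $\ell=2^{r+2}$.
As $s$ and $d$ are polynomials in $m$, we can fix $m\geq3$ with
\begin{equation}\label{count}
 1+2\ell sd^{r+1}<p^m.
\end{equation}
Let $A=\{0,\dots,d-1\}^r$ and $\bu=(u_1,\dots,u_r)$.
With two tuples $\by,\by'$ of $\ell sd^{r+1}$ variables each, put
$$
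 H_j(\bu,P,\by,\by')=\sum_{\alpha\in A}\sum_{\nu=0}^{d-1}\sum_{i=1}^{\ell}\bu^\alpha P^{4\nu}\,y_{j\alpha\nu i}\,y'_{j\alpha\nu i},\qquad 1\leq j\leq s.
$$
Our basic formula has further free variables $\bs=(\sigma_1,\dots,\sigma_s)$:
$$
 \beta(\bu,P,\bs,z)\equiv(\exists\by,\by')\bigwedge_{j=1}^s\sigma_j=S_j(z,\by,\by')+H_j(\bu,P,\by,\by').
$$
Next we take differences. Let $\beta^*(\bu,P,\bs,x)$ say that
$$
 x=\sum_{\alpha\in A}\sum_{\nu=0}^{4d}\bu^\alpha c_{\alpha\nu}(z_{\alpha\nu}-z'_{\alpha\nu})
$$
for some $c_{\alpha\nu}$ satisfying $\zeta$ and some $z_{\alpha\nu},z'_{\alpha\nu}$ satisfying $\beta(\bu,P,\bs,\cdot)$.
To eliminate $P$ and $\bs$, we ask that the products $P\sigma_j$ be of this form themselves:
$$
 \varphi(\bu,x)\equiv(\exists P,\bs,x')\Big(\zeta(P)\wedge x=Px'\wedge\beta^*(\bu,P,\bs,x')\wedge\bigwedge_{j=1}^s\beta^*(\bu,P,\bs,P\sigma_j)\Big).
$$
The set defined by $\varphi$ takes the place of the set $U$ in \cite[Lemma 2.2]{Fehm}.

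\begin{Lemma}\label{lem:phi}
If $w$ is admissible and $\bu\in\Ow^r$, then $\varphi(\bu,F)\subseteq p^{-2m}\Ow$.
\end{Lemma}

\begin{proof}
Let $0\neq x\in\varphi(\bu,F)$, with witnesses $P,\bs,x'$. Then $0\neq P\in\Ow$ by \eqref{zeta}.
Put $\rho=\min\{0,w(\bs)\}$.

We claim that $\beta(\bu,P,\bs,z)$ implies $w(z)\geq\rho/3-m$.
Let $\by,\by'$ be witnesses and $\mu=w(z,\by,\by')$. We may assume that $\mu<0$.
By \eqref{count} and Lemma \ref{lem:power} there is $j$ with
$$
 3\mu+m\geq w(S_j(z,\by,\by'))=w(\sigma_j-H_j(\bu,P,\by,\by'))\geq\min\{\rho,2\mu\}.
$$
Thus $\mu\geq(\rho-m)/3$ or $\mu\geq-m$, which proves the claim.

By \eqref{zeta}, the bound $\rho/3-m$ then holds for every element that satisfies $\beta^*(\bu,P,\bs,\cdot)$.
If $\rho<0$, we apply this to the $P\sigma_j$ and get $w(P)+\rho\geq\rho/3-m$, an inequality which is trivial if $\rho=0$.
So $\rho/3\geq-(w(P)+m)/2$, and
$$
 w(x)=w(P)+w(x')\geq w(P)+\rho/3-m\geq\tfrac12w(P)-\tfrac32m\geq-2m.\qedhere
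$$
\end{proof}

Our last formula says that a certain system can be solved up to errors satisfying $\varphi$.
With a tuple $\by=(y_{j\alpha})$ of $sd^r$ variables, let
$$
 \psi_r(\bu,x)\equiv(\exists\by)\bigwedge_{j=1}^s\varphi\Big(\bu,\;pS_j(x^{s+1},\by)-\sum_{\alpha\in A}\bu^\alpha y_{j\alpha}\Big).
$$

\begin{Lemma}\label{lem:psi}
If $w$ is admissible and $\bu\in\Ow^r$, then $\psi_r(\bu,F)\subseteq\Ow$.
\end{Lemma}

\begin{proof}
Let $x\in\psi_r(\bu,F)$ with witness $\by$, and let $\mu=w(x^{s+1},\by)$. We may assume that $\mu<0$.
Lemmas \ref{lem:power} and \ref{lem:phi} give $j$ with
$$
 3\mu+m\geq w(pS_j(x^{s+1},\by))\geq\min\{\mu,-2m\},
$$
so $\mu\geq-m$. Hence $w(x)\geq-m/(em+1)>-1/e$, and admissibility forces $w(x)\geq0$.
\end{proof}

All of these formulas are positive $\exists$-$\emptyset$-formulas, so they are preserved by ring homomorphisms.
They depend only on $p$, $q$, $e$ and $r$.

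\section{Polynomials with integer coefficients}
\label{sec:counting}

\noindent
We now show that these formulas have many solutions in the ring $\Q[\bt]$, where $\bt=(t_1,\dots,t_r)$.
Fix $k\geq1$.
Let $\Lambda$ and $\Lambda'$ be the groups of polynomials in $\Z[\bt]$ whose degree in each variable is less than $k$ and less than $2k-1$, respectively.
Their ranks are $N=k^r$ and $N'=(2k-1)^r$, and $\Lambda\Lambda\subseteq\Lambda'$.
Put
$$
 u_i=t_i^{2k-1}\qquad\mbox{and}\qquad M=\bigoplus_{\alpha\in A}\bu^\alpha\Lambda'.
$$
Then $M$ consists of the polynomials of degree less than $d(2k-1)$ in each variable, so it contains $y^{d_j}$ for all $y\in\Lambda'$ and all $j$.

We use monomials as bases and write $|\cdot|$ for the maximum norm, to which diameters also refer.
For a positive integer $X$ let $\Lambda(X)$ and $\Lambda'(X)$ be the sets of elements with all coefficients in $[0,X)$.
As usual, $\|\cdot\|$ is the distance to the nearest integer and $\ee(x)=\exp(2\pi ix)$.
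We will take $X=L^h$, where the integer $h\geq6$ is fixed and the integer $L$ is large.
Implied constants may depend on $p,q,e,r,k$ and $h$, but not on $L$.
What matters in this section is that the number $\ell=2^{r+2}$ works for every $k$. The reason is the following observation.

\begin{Lemma}\label{lem:codim}
If $V$ is a subspace of codimension $\rho$ in $\Lambda\otimes\R$, then the products $vv'$ with $v,v'\in V$
span a subspace of codimension at most $\ell\rho/2$ in $\Lambda'\otimes\R$.
\end{Lemma}

\begin{proof}
Let $E$ be the set of lexicographically leading exponents of non-zero elements of $V$.
It misses exactly $\rho$ points of $\{0,\dots,k-1\}^r$, and each element of $E+E$ is the leading exponent of a product.
Every $\alpha\in\{0,\dots,2k-2\}^r$ equals $\lfloor\alpha/2\rfloor+\lceil\alpha/2\rceil$, with rounding in each coordinate.
The two maps $\alpha\mapsto\lfloor\alpha/2\rfloor$ and $\alpha\mapsto\lceil\alpha/2\rceil$ have fibers of size at most $2^r$.
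So at most $2^{r+1}\rho$ of these $\alpha$ lie outside $E+E$.
\end{proof}

For $\theta\in{\rm Hom}(\Lambda',\R)=\R^{N'}$ we put
$$
 Y_\theta=\{y\in\Lambda:|y|<X\mbox{ and }\|\theta(y\bt^\alpha)\|<X^{-1}\mbox{ for all monomials }\bt^\alpha\in\Lambda\}
$$
and $\omega(\theta)=X^{-N}\#Y_\theta$. This depends only on $\theta$ modulo $\Z^{N'}$.
The next estimate is the standard one from Weyl differencing, cf.~\cite[Chapter 13]{Davenport}.

\begin{Lemma}\label{lem:weyl}
For every function $a\colon\Lambda(X)\rightarrow\mathbb{C}$ of absolute value at most $1$,
$$
 \Big|X^{-2N}\sum_{y,y'\in\Lambda(X)}a(y)a(y')\ee(\theta(yy'))\Big|^2\ll(\log X)^N\omega(\theta),
$$
uniformly in $a$ and $\theta$.
\end{Lemma}

\begin{proof}
Apply the Cauchy-Schwarz inequality in $y'$ and sum the geometric series. The left hand side is then at most
$$
 X^{-3N}\sum_{y_1,y_2\in\Lambda(X)}\ \prod_{\bt^\alpha\in\Lambda}\min\{X,\|\theta((y_1-y_2)\bt^\alpha)\|^{-1}\}.
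$$
Fix $y_1$ and divide $(\R/\Z)^N$ into half-open cubes of side $X^{-1}$.
The point $(\theta((y_1-y_2)\bt^\alpha))_\alpha$ lies in a given cube for at most $\#Y_\theta$ values of $y_2$,
because any two such values differ by an element of $Y_\theta$.
So the sum over $y_2$ is $\ll(X\log X)^N\#Y_\theta$.
\end{proof}

To estimate $\omega$ on average we compare nearby points $\theta,\theta'$ at which it is large, one scale at a time.
The idea of such a comparison comes from the repulsion principle of Rydin Myerson \cite{RM}.
Mean value estimates of the same strength also follow from the decoupling theorem of \cite{GOZZ}, which we will not need.

\begin{Lemma}\label{lem:mean}
Divide $[0,1)^{N'}$ into half-open cubes $C$ of side $X^{-2}$. Then
$$
 \sum_C\ \sup_{\theta\in C}\omega(\theta)^\ell\ll L^{10N'}.
$$
\end{Lemma}

\begin{proof}
{\em Step 1: Subspaces attached to $\theta$.}
For $1\leq j\leq h$ let
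$$
 E_j(\theta)=\{y-y':y,y'\in Y_\theta,\ |y-y'|\leq L^j\}.
$$
This set is symmetric. By John's theorem, applied in its linear span, there is an ellipsoid $\mathcal{E}$ centered at $0$ with
$\mathcal{E}\subseteq{\rm conv}\,E_j(\theta)\subseteq\sqrt{N}\mathcal{E}$.
Let $V_j(\theta)$ be the span of the semi-axes of $\mathcal{E}$ of length at least $L^{j-1}$, and let $\rho_j$ be its codimension in $\Lambda\otimes\R$. Then
\begin{equation}\label{hull}
 \mbox{the euclidean ball of radius $L^{j-1}$ about $0$ in $V_j(\theta)$ lies in ${\rm conv}\,E_j(\theta)$.}
\end{equation}
Moreover, $E_j(\theta)$ lies in a rectangular box with $N-\rho_j$ sides $O(L^j)$ and $\rho_j$ sides $O(L^{j-1})$.
A subset of $Y_\theta$ of diameter at most $L^j$ lies in a translate of $E_j(\theta)$, so it splits into $O(L^{N-\rho_j})$ subsets of diameter at most $L^{j-1}$.
We split $Y_\theta$ into $O(1)$ sets of diameter at most $L^h$ and apply this for $j=h,\dots,1$. The result is
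\begin{equation}\label{omega}
 \omega(\theta)\ll L^{-(\rho_1+\dots+\rho_h)}.
\end{equation}

{\em Step 2: A partition of the Grassmannians.}
For $\delta\in{\rm Hom}(\Lambda',\R)$ and subspaces $V,V'$ of $\Lambda\otimes\R$, let $[\delta]_{V,V'}$ be the maximum of $|\delta(vv')|$ for $v,v'$ in the euclidean unit balls of $V,V'$.
Given $V_0$ of codimension $\rho$, let $\Pi$ be a linear projection onto the subspace $\{\delta:[\delta]_{V_0,V_0}=0\}$.
By Lemma \ref{lem:codim} its rank is at most $\ell\rho/2$.
The function $|\Pi\delta|+[\delta]_{V,V'}$ is continuous in $(\delta,V,V')$, and it is positive for $|\delta|=1$ and $V=V'=V_0$. Therefore
\begin{equation}\label{graph}
 |\delta|\ll|\Pi\delta|+[\delta]_{V,V'}\quad\mbox{ for all }\delta
\end{equation}
whenever $V,V'$ lie in a small neighborhood of $V_0$ in its Grassmannian.
By compactness we can partition the set of all subspaces of $\Lambda\otimes\R$ into finitely many classes, independently of $L$, as follows:
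The members of a class have the same codimension $\rho$, and any two of them satisfy \eqref{graph} for a projection $\Pi$ of rank at most $\ell\rho/2$ that depends only on the class.

{\em Step 3: Covering.}
Partition $[0,1)^{N'}$ into $O(1)$ sets $\Theta$ according to the classes of $V_1(\theta),\dots,V_h(\theta)$.
Fix one such $\Theta$, with its codimensions $\rho_j$ and projections $\Pi_j$. Put $c=1/(2N^2)$.

Let $1\leq j\leq h-5$, and let $\theta,\theta'\in\Theta$ be such that $\delta=\theta-\theta'$ satisfies $|\delta|\leq cL^{-2j}$.
Take $y\in E_j(\theta)$ and $y'\in E_j(\theta')$.
Expanding $y'$ into monomials gives $\|\theta(yy')\|\leq2NL^{j-h}$, and expanding $y$ gives the same bound for $\|\theta'(yy')\|$.
On the other hand, $|\delta(yy')|\leq N^2|\delta|L^{2j}\leq\frac12$. Hence
$$
 |\delta(yy')|=\|\delta(yy')\|\leq4NL^{j-h}.
$$
By bilinearity, this bound on $|\delta(yy')|$ extends to the convex hulls. So \eqref{hull} yields
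$[\delta]_{V_j(\theta),V_j(\theta')}\ll L^{2-j-h}\leq L^{-2j-3}$, and \eqref{graph} becomes
$$
 |\delta|\ll|\Pi_j\delta|+L^{-2j-3}.
$$
Given a subset of $\Theta$ of diameter at most $cL^{-2j}$, cut its image under $\Pi_j$ into $O(L^{\ell\rho_j})$ pieces whose diameter is a small constant times $L^{-2j-2}$.
For large $L$, the last inequality shows that the corresponding pieces of the subset have diameter at most $cL^{-2j-2}$.

We split $\Theta$ into $O(L^{2N'})$ sets of diameter at most $cL^{-2}$ and apply this for $j=1,\dots,h-5$.
We obtain $O(L^{2N'+\ell(\rho_1+\dots+\rho_h)})$ sets of diameter at most $L^8X^{-2}$, and each of them meets $O(L^{8N'})$ cubes $C$.
By \eqref{omega}, the contribution of $\Theta$ to the sum is $O(L^{10N'})$.
\end{proof}

As in Linnik's solution of Waring's problem, an upper bound for a mean value gives a lower bound for the size of a set of values.
The bilinear terms $H_j$ allow us to treat the power sums as mere weights.

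\begin{Lemma}\label{lem:dense}
There are arbitrarily large powers $P$ of $p$ for which, with $X=P^2$, there is $\bs\in M^s$ such that $|\bs|\ll X^{2d}$ and the set
$$
 B=\{z\in\Lambda'(X):\Q[\bt]\models\beta(\bu,P,\bs,z)\}
$$
satisfies $\#B\gg X^{N'-1/4}$.
\end{Lemma}

\begin{proof}
Let $D=sd^rN'$ be the rank of $M^s$. Take $h=4(10dD+1)$, let $L$ be a large power of $p$, and put $P=L^{h/2}$.
Choose the entries of $\by,\by'$ independently and uniformly at random from $\Lambda(X)$, and consider the random element
$$
 \Psi=\big(S_j(\by,\by')+H_j(\bu,P,\by,\by')\big)_{1\leq j\leq s}\in M^s.
$$
The characters of $M^s$ correspond to the families $\vartheta=(\theta_{j\alpha})$ of elements of $[0,1)^{N'}$,
where $\theta_{j\alpha}$ acts on the summand $\bu^\alpha\Lambda'\cong\Lambda'$ of the $j$-th copy of $M$.
Put $a(y)=\ee(\vartheta(y^{d_1},\dots,y^{d_s}))$. The expectation of $\ee(\vartheta(\Psi))$ is
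$$
 \prod_{j,\alpha,\nu,i}\Big(X^{-2N}\sum_{y,y'\in\Lambda(X)}a(y)a(y')\ee(X^{2\nu}\theta_{j\alpha}(yy'))\Big).
$$
By Parseval's identity and Lemma \ref{lem:weyl}, the probability $\kappa$ that two independent copies of $\Psi$ coincide satisfies
$$
 \kappa\ll(\log X)^{O(1)}\Big(\int_{[0,1)^{N'}}\prod_{\nu=0}^{d-1}\omega(X^{2\nu}\theta)^\ell\,{\rm d}\theta\Big)^{sd^r}.
$$
The cube $C$ that contains $X^{2\nu}\theta$ modulo $\Z^{N'}$ is given by the $(\nu+1)$-st digits of the coordinates of $\theta$ in base $X^2$.
For uniform $\theta$ these $d$ cubes are thus independent and uniformly distributed.
So the integral is $\ll(X^{-2N'}L^{10N'})^d$ by Lemma \ref{lem:mean}, and
$$
 \kappa\ll X^{-2dD}L^{10dD+1}=X^{-2dD+1/4}.
$$
By the Cauchy-Schwarz inequality, the set $I$ of values of $\Psi$ has at least $\kappa^{-1}\gg X^{2dD-1/4}$ elements.

Now map $(z,\bs')\in\Lambda'(X)\times I$ to $\bs=(z^{d_1},\dots,z^{d_s})+\bs'\in M^s$.
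Each image satisfies $|\bs|\ll X^{2d}$, so there are $O(X^{2dD})$ images.
Hence some $\bs$ has $\gg X^{N'-1/4}$ preimages.
Their first components are distinct and lie in $B$.
\end{proof}

We can now prove our substitute for the inclusion $\mathfrak{m}\subseteq U$ of \cite{Fehm}.

\begin{Proposition}\label{prop:U}
There are arbitrarily large powers $X$ of $p$ such that $\Q[\bt]\models\varphi(\bu,Xg)$ for all $g\in M$ with $|g|\leq X^{2d}$.
\end{Proposition}

\begin{proof}
Let $P,X,\bs,B$ be as in Lemma \ref{lem:dense}, with $P$ large.
If $f\in\Lambda'$ and $|f|<P$, then the translates $B+\lambda f$ with $\lambda=0,\dots,P$ lie in $\{z\in\Lambda':|z|\leq2X\}$.
This set has $O(X^{N'})$ elements, whereas $P\cdot\#B\gg X^{N'+1/4}$.
So two of the translates meet, that is, $\lambda f\in B-B$ for some $1\leq\lambda\leq P$.
As $P$ is a power of $p$, we have $P/\lambda\in\Z_{(p)}$. Thus
$$
 Pf=c(z-z')\quad\mbox{ with }c\in\Z_{(p)}\mbox{ and }z,z'\in B.
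$$

Every $g\in M$ with $|g|<P^{4d+1}$ can be written as $\sum_{\alpha\in A}\sum_{\nu=0}^{4d}\bu^\alpha P^\nu f_{\alpha\nu}$ with $f_{\alpha\nu}\in\Lambda'$ and $|f_{\alpha\nu}|<P$.
By the above and \eqref{zeta}, $\beta^*(\bu,P,\bs,Pg)$ holds in $\Q[\bt]$.
This applies to each $\sigma_j$, since $|\sigma_j|\ll P^{4d}$, and to each $g$ with $|g|\leq X^{2d}$.
For such $g$, the elements $P$, $\bs$ and $x'=Pg$ witness $\varphi(\bu,Xg)$.
\end{proof}

What is left is a problem about residue classes modulo $X$.

\begin{Proposition}\label{prop:T}
Let $f\in\Z[\bt]$. For all sufficiently large $k$, every field $F$ of characteristic zero and every $\ba\in F^r$ we have
$F\models\psi_r(a_1^{2k-1},\dots,a_r^{2k-1},f(\ba))$.
\end{Proposition}

\begin{proof}
Let $k$ be so large that $f^{s+1}\in\Lambda'$. As $\psi_r$ is positive, it suffices to show that $\Q[\bt]\models\psi_r(\bu,f)$.
For a family $\by=(y_{j\alpha})$ in $\Lambda'$ define another such family $\Phi(\by)$ by
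$$
 pS_j(f^{s+1},\by)=\sum_{\alpha\in A}\bu^\alpha\Phi(\by)_{j\alpha},\qquad1\leq j\leq s.
$$
If $\by\equiv\by'$ modulo $p^i$, then $\Phi(\by)\equiv\Phi(\by')$ modulo $p^{i+1}$.
So the iterates satisfy $\Phi^{i+1}(0)\equiv\Phi^i(0)$ modulo $p^i$.
Let $X=p^i$ be as in Proposition \ref{prop:U}, and let $\by$ be the family in $\Lambda'(X)$ that is congruent to $\Phi^i(0)$ modulo $X$.
Then $\Phi(\by)\equiv\by$ modulo $X$, hence
$$
 pS_j(f^{s+1},\by)-\sum_{\alpha\in A}\bu^\alpha y_{j\alpha}=Xg_j\quad\mbox{ with }g_j\in M.
$$
Once $X>|f^{s+1}|$ we have $|g_j|\ll X^d$.
So $|g_j|\leq X^{2d}$ for large $X$, and $\varphi(\bu,Xg_j)$ holds for every $j$.
\end{proof}

The relation $u_i=a_i^{2k-1}$ cannot be part of our formula, because $k$ is unbounded.
We get around this by applying the case $r=1$ to inverses.

\begin{Theorem}\label{thm:ring}
For every $r\geq1$ there is an $\exists$-$\emptyset$-formula $\chi_r$ such that for every field $F$ of characteristic zero and every $\ba\in F^r$:
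\begin{enumerate}
\item[a)] $\Z[\ba]\subseteq\chi_r(\ba,F)$.
\item[b)] $\chi_r(\ba,F)\subseteq\Ow$ for every admissible $w$ with $\ba\in\Ow^r$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Consider first
$$
 \chi'(\bb,x)\equiv(\exists\bu)\Big(\psi_r(\bu,x)\wedge\bigwedge_{i=1}^r\big(u_i=0\vee(\exists u',b')(u_iu'=1\wedge b_ib'=1\wedge\psi_1(u',b'))\big)\Big).
$$
Let $\bb\in F^r$ and $f\in\Z[\bt]$, and take $u_i=b_i^{2k-1}$ with $k$ large.
Proposition \ref{prop:T} gives $\psi_r(\bu,f(\bb))$.
Applied to the polynomial $t_1$ in one variable, it also gives $\psi_1(u_i^{-1},b_i^{-1})$ whenever $b_i\neq0$.
Hence $\Z[\bb]\subseteq\chi'(\bb,F)$.

Now let $w$ be admissible, let $b_1,\dots,b_r\in\mw$, and let $\bu$ be any witness for $\chi'(\bb,x)$.
If $u_i\notin\Ow$, then $u_i^{-1}\in\Ow$, so Lemma \ref{lem:psi} gives $b_i^{-1}\in\Ow$, which is absurd.
Thus $\bu\in\Ow^r$, and $x\in\Ow$ by Lemma \ref{lem:psi}.

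Finally, put $b_i=a_i^q-a_i$, and let $\chi_r(\ba,x)$ say that $x=\sum_\alpha\ba^\alpha x_\alpha$,
where $\alpha$ runs through $\{0,\dots,q-1\}^r$ and each $x_\alpha$ satisfies $\chi'(\bb,\cdot)$.
These $\ba^\alpha$ generate $\Z[\ba]$ as a $\Z[\bb]$-module, which gives a).
If $w$ is admissible and $a_i\in\Ow$, then $b_i\in\mw$, which gives b).
\end{proof}

\section{Fields of finite transcendence degree}
\label{sec:fields}

\noindent
Theorem \ref{thm:ring} takes care of degrees and heights. It remains to bound the number of Kochen operators.
For general $q$ and $e$ the operator is
$$
 \gamma(T)=\frac1p\Big(\frac{T^q-T}{(T^q-T)^2-1}\Big)^e.
$$
If $w$ is admissible and $z\in F$ is not a pole of $\gamma$, then the fraction in parentheses takes a value in $\mw$ at $z$, so $\gamma(z)\in\Ow$.

Let $\mathcal{W}$ be the set of all valuations on $F$ with $w(p)>0$, up to equivalence. For $z\in F$ let
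$$
 W(z)=\{w\in\mathcal{W}:w(z)\geq0\mbox{ and }w(z^q-z)<1/e\}.
$$
Every $w\in\mathcal{W}$ that is not admissible lies in some $W(z)$:
Take for $z$ an element whose residue is not a root of $T^q-T$, or one with $0<w(z)<1/e$.
If $w\in W(z)$ and $z$ is not a pole of $\gamma$, then $w(\gamma(z))<0$.
Since $W(z)=W(z+p)$, the finitely many poles can always be avoided.

In a number field, weak approximation merges finitely many sets $W(z)$ into one, cf.~\cite[\S4]{ADF}.
The next two lemmas replace this argument. In both of them, $F$ has transcendence degree at most $n$ over $\Q$.
For a non-zero tuple $\bx=(x_0,\dots,x_l)$ in $F$ and $w\in\mathcal{W}$, let $\xi_w(\bx)$ be the point of the scheme $\mathbb{P}^l_{\F_p}$ given by the reduction of $(x_0:\dots:x_l)$.
A form $G$ over $\Z$ satisfies $w(G(\bx))\geq\deg(G)\,w(\bx)$, with equality if and only if $G$ does not vanish at $\xi_w(\bx)$.
We call a point of $\mathbb{P}^l_{\F_p}$ {\em small} if its residue field embeds into $\F_q$.
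There are finitely many small points, and all forms $T_i^qT_j-T_iT_j^q$ vanish at them.

\begin{Lemma}\label{lem:center}
For every non-zero tuple $\bx$ in $F$ there are $g\in F^\times$ and $z_0,\dots,z_n\in F$ such that for all $w\in\mathcal{W}$:
\begin{enumerate}
\item[a)] If $\xi_w(\bx)$ is small, then $w(g)=w(\bx)$.
\item[b)] If $\xi_w(\bx)$ is not small, then $w\in W(z_0)\cup\dots\cup W(z_n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use that forms of any sufficiently large degree take arbitrarily prescribed values at a given finite set of closed points of $\mathbb{P}^l_{\F_p}$.

a) If no $\xi_w(\bx)$ is small, let $g=1$.
Otherwise choose forms $G,G'$ over $\Z$ with $\deg G=\deg G'+1$, neither of which vanishes at any small point, and let $g=G(\bx)/G'(\bx)$.

b) The closure of $(x_0:\dots:x_l)$ in $\mathbb{P}^l_\Z$ is integral and flat over $\Z$, and its generic fiber has dimension at most $n$.
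So its fiber over $p$, which contains every $\xi_w(\bx)$, has dimension at most $n$.
Let $Z_0$ be this fiber with the small points removed.

We construct closed subsets $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_{n+1}=\emptyset$ of $Z_0$ with $\dim Z_i\leq n-i$.
Given $Z_i$, pick a closed point on each of its irreducible components.
These points are not small.
So there are forms $G,G'$ over $\Z$ of equal degree such that, at each of the points, $G'$ does not vanish and the value of $G/G'$ is not a root of $T^q-T$.
Let $Z_{i+1}$ be the zero set of $G^qG'-GG'^q$ in $Z_i$. It contains no component of $Z_i$.
Let $z_i=G(\bx)/G'(\bx)$, or $z_i=0$ if $G'(\bx)=0$.
If $\xi_w(\bx)\in Z_i\smallsetminus Z_{i+1}$, then $G'(\bx)\neq0$, $w(z_i)\geq0$ and $w(z_i^q-z_i)=0$, so $w\in W(z_i)$.
\end{proof}

\begin{Lemma}\label{lem:cover}
Every finite union of sets $W(z)$ is contained in a union of $2n+3$ such sets.
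\end{Lemma}

\begin{proof}
Let $y_1,\dots,y_k\in F$ be given. For $I,J\subseteq\{1,\dots,k\}$ put
$$
 x_I=\prod_{i\in I}y_i\qquad\mbox{and}\qquad x'_{IJ}=x_I^qx_J-x_Ix_J^q.
$$
The tuple $\bx=(x_I)$ is non-zero, as $x_\emptyset=1$.
If $\bx'=(x'_{IJ})$ is zero, then $y_i^q=y_i$ and $W(y_i)=\emptyset$ for all $i$.
Otherwise apply Lemma \ref{lem:center} to $\bx$ and to $\bx'$.
This gives elements $g,g'$ and $2n+2$ sets of the required form, to which we add $W(z)$ for $z=g'/g^{q+1}$.

Suppose that $w\in W(y_i)$ lies in none of the first $2n+2$ sets.
Then $\xi_w(\bx)$ and $\xi_w(\bx')$ are small, so
$$
 w(z)=w(\bx')-(q+1)w(\bx)>0.
$$
The set $I=\{j:w(y_j)<0\}$ does not contain $i$, and $w(x_I)=w(\bx)$.
For $J=I\cup\{i\}$ we have $x'_{IJ}=x_I^{q+1}(y_i-y_i^q)$.
Hence $w(z^q-z)=w(z)\leq w(y_i^q-y_i)<1/e$, which means that $w\in W(z)$.
\end{proof}

\begin{Theorem}\label{thm:main}
For every $n\geq0$ there is an $\exists$-$\emptyset$-formula $\eta_n$ such that for every field $F$ of characteristic zero and all $a_1,a_2\in F$:
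\begin{enumerate}
\item[a)] If $F\models\eta_n(a_1,a_2)$, then there is no admissible $w$ on $F$ with $a_1,a_2\in\mw$.
\item[b)] The converse holds if $F$ has transcendence degree at most $n$ over $\Q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\eta_n(a_1,a_2)$ say that there are $z_1,\dots,z_{2n+3}$, none a pole of $\gamma$, and $c_0,c_1,c_2$ such that,
with $\ba=(a_1,a_2,\gamma(z_1),\dots,\gamma(z_{2n+3}))$,
$$
 pc_0+a_1c_1+a_2c_2=1\ \wedge\ \bigwedge_{i=0}^2\chi_{2n+5}(\ba,c_i).
$$

a) If $w$ is admissible and $a_1,a_2\in\mw$, then all entries of $\ba$ lie in $\Ow$.
By Theorem~\ref{thm:ring}b so do the $c_i$, and we get the contradiction $1\in\mw$.

b) Assume that the set $\mathcal{Z}=\{w\in\mathcal{W}:a_1,a_2\in\mw\}$ contains no admissible valuation. Then it is covered by the sets $W(z)$.
Identifying a valuation ring with its characteristic function makes $\mathcal{Z}$ a closed subset of the compact space $\{0,1\}^F$.
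Each $W(z)$ is open in $\mathcal{W}$, being given by $z\in\Ow$ and $(z^q-z)^e/p\notin\Ow$.
So finitely many $W(z)$ cover $\mathcal{Z}$.
By Lemma \ref{lem:cover} there are $z_1,\dots,z_{2n+3}\in F$, none a pole of $\gamma$, such that every $w\in\mathcal{Z}$ has $w(\gamma(z_i))<0$ for some $i$.

Form $\ba$ with these $z_i$.
If $p,a_1,a_2$ generated a proper ideal of $\Z[\ba]$, Chevalley's extension theorem would give $w\in\mathcal{Z}$ with $\Z[\ba]\subseteq\Ow$, which we have just excluded.
Hence $pc_0+a_1c_1+a_2c_2=1$ for some $c_i\in\Z[\ba]$, and Theorem \ref{thm:ring}a shows that $F\models\eta_n(a_1,a_2)$.
\end{proof}

Take $q=p$ and $e=1$, and let
$$
 \eta_n^*(x)\equiv x=0\vee(\exists y)(xy=1\wedge\eta_n(y,0)).
$$
Then $\eta_n^*(F)\subseteq R_p(F)$ for {\em every} $F$, with equality in transcendence degree at most $n$.
The inclusion for every $F$ is what turns definability into a bound on $\pi_p$.

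We state the bound for the more general invariant $\pi_\mathfrak{p}^\tau$ of \cite{ADF}.
Here $\mathfrak{p}$ is a finite prime of a number field $K$ and $\tau=(e_1,f_1)\in\mathbb{N}^2$.
The ring $R_\mathfrak{p}^\tau(F)$ is formed with the valuations above $\mathfrak{p}$ of relative type at most $\tau$,
that is, with relative initial ramification at most $e_1$ and relative residue degree dividing $f_1$.
The case $K=\Q$, $\tau=(1,1)$ completes the proof of Theorem \ref{thm:intro1}.

\begin{Corollary}\label{cor:pi}
For all $K$, $\mathfrak{p}$, $\tau$ and $n$, the number $\pi_\mathfrak{p}^\tau(F)$ is bounded as $F$ runs through the extensions of $K$ of transcendence degree at most $n$.
\end{Corollary}

\begin{proof}
By \cite[Proposition 3.10]{ADF} it suffices to find an existential formula with parameters from $K$ that defines $R_\mathfrak{p}^\tau(F)$ in these fields,
and that defines a subset of the valuation ring in each finite extension of $K_\mathfrak{p}$ of relative type at most $\tau$.

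Let $\mathfrak{p}$ lie above $p$, with ramification index $e_0$ and residue degree $f_0$. Put $e=e_0e_1$ and $q=p^{f_0f_1}$.
Choose $a\in K$ with positive value at $\mathfrak{p}$ and value zero at the other primes above $p$.
On any extension of $K$, the valuations that define $R_\mathfrak{p}^\tau$ are the admissible $w$ with $a\in\mw$.
So by Theorem \ref{thm:main}, the formula $x=0\vee(\exists y)(xy=1\wedge\eta_n(y,a))$ has both properties.
\end{proof}

From now on $q=p$ and $e=1$.
We use that a $p$-adic closure of a field with a $p$-valuation is elementarily equivalent to $\Q_p$ as a valued field, see \cite[\S5]{PR}.

\begin{Corollary}
For all $p$ and $n$ there is a finite set of pairs $(G,G')$ with the following property.
If $g\in\Q(t_1,\dots,t_n)$ takes values in $\Z_{(p)}$ at all points of $\Q^n$ where it is defined, then $g$ has a representation \eqref{kochen} with one of these pairs and with $z_i\in\Q(t_1,\dots,t_n)$.
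\end{Corollary}

\begin{proof}
In every field $F$ of characteristic zero, each element of $\eta_n^*(F)$ has some representation \eqref{kochen}.
By the compactness theorem, finitely many pairs $(G,G')$ suffice for this.
It remains to see that $g\in R_p(\Q(t_1,\dots,t_n))$.
If not, then $g$ takes a non-integral value at the point $(t_1,\dots,t_n)$ over some $p$-adic closure.
It then does so at a point of $\Q_p^n$, and by density at a point of $\Q^n$.
\end{proof}

A variety over $\Q$ without real points maps rationally to a quadric $\sum x_i^2=-1$ whose dimension is bounded in terms of its own.
The $p$-adic analogue is now immediate.

\begin{Corollary}
For all $p$ and $n$ there is an affine scheme $V$ of finite type over $\Q$ with $V(\Q_p)=\emptyset$
such that every integral $\Q$-variety $Y$ with $\dim Y\leq n$ and $Y(\Q_p)=\emptyset$ admits a rational map to $V$ over $\Q$.
\end{Corollary}

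\begin{proof}
In fields $F$ of characteristic zero, the sentence $\eta_n(0,0)$ is equivalent to $V(F)\neq\emptyset$ for a suitable $V$.
By Theorem \ref{thm:main}a it fails in $\Q_p$.
If $\Q(Y)$ had a $p$-valuation, then $Y$ would have a point over a $p$-adic closure, hence over $\Q_p$.
So $V(\Q(Y))\neq\emptyset$ by Theorem \ref{thm:main}b.
\end{proof}

\begin{Remark}
The bound in Theorem \ref{thm:intro1} has to depend on $p$, since $\sup_p\pi_p(\Q)=\infty$ by \cite[Proposition 2.10]{ADF}.
We do not know whether it has to depend on $n$.
In particular, we do not answer \cite[Question 2.6]{ADF}, which asks whether $\pi_p(\Q(t_1,t_2,\dots))$ is infinite.
\end{Remark}

Our results do show that transcendence degree is the only possible obstacle:

\begin{Proposition}
A field $F$ of characteristic zero has $\pi_p(F)<\infty$ if and only if there is $n$ such that each element of $R_p(F)$
lies in $R_p(E)$ for some subfield $E\subseteq F$ of transcendence degree at most $n$.
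\end{Proposition}

\begin{proof}
If $\pi_p(F)<\infty$, then $R_p(F)$ is defined by an $\exists$-$\emptyset$-formula that defines a subset of $R_p(E)$ in every field $E$ of characteristic zero, see \cite[Example 3.8]{ADF}.
Take for $E$ the field generated by the given element and its witnesses.
Conversely, if $x\in R_p(E)$ for a subfield $E$ of transcendence degree at most $n$, then $x\in\eta_n^*(E)\subseteq\eta_n^*(F)\subseteq R_p(F)$.
So the condition implies that $\eta_n^*$ defines $R_p(F)$, and \cite[Proposition 3.10]{ADF} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF}
S.~Anscombe, P.~Dittmann and A.~Fehm.
A $p$-adic analogue of Siegel's theorem on sums of squares.
{\em Math. Nachr.} 293:1434--1451, 2020. Numbering as in arXiv:1904.03466.

\bibitem{AK}
S.~Anscombe and J.~Koenigsmann.
An existential $\emptyset$-definition of $\F_q[[t]]$ in $\F_q((t))$.
{\em J. Symb. Log.} 79:1336--1343, 2014.

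\bibitem{ArKa}
G.~I.~Arkhipov and A.~A.~Karatsuba.
On the local representation of zero by a form.
{\em Izv. Akad. Nauk SSSR Ser. Mat.} 45:948--961, 1981.

\bibitem{Benoist}
O.~Benoist.
The Pythagoras number of fields of transcendence degree $1$ over $\Q$.
arXiv:2506.21380, 2025.

\bibitem{CTJ}
J.-L.~Colliot-Th\'el\`ene and U.~Jannsen.
Sommes de carr\'es dans les corps de fonctions.
{\em C. R. Acad. Sci. Paris S\'er. I Math.} 312:759--762, 1991.

\bibitem{Davenport}
H.~Davenport.
{\em Analytic methods for Diophantine equations and Diophantine inequalities}.
Second edition, Cambridge University Press, 2005.

\bibitem{Fehm}
A.~Fehm.
Existential $\emptyset$-definability of henselian valuation rings.
{\em J. Symb. Log.} 80:301--307, 2015.

\bibitem{GOZZ}
S.~Guo, C.~Oh, R.~Zhang and P.~Zorin-Kranich.
Decoupling inequalities for quadratic forms.
{\em Duke Math. J.} 172:387--445, 2023.

\bibitem{Jannsen}
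U.~Jannsen.
Hasse principles for higher-dimensional fields.
{\em Ann. of Math.} 183:1--71, 2016.

\bibitem{Kochen}
S.~Kochen.
Integer valued rational functions over the $p$-adic numbers: A $p$-adic analogue of the theory of real fields.
In {\em Number Theory}, Proc. Sympos. Pure Math. XII, pages 57--73. Amer. Math. Soc., 1969.

\bibitem{LM}
D.~J.~Lewis and H.~L.~Montgomery.
On zeros of $p$-adic forms.
{\em Michigan Math. J.} 30:83--87, 1983.

\bibitem{Pourchet}
Y.~Pourchet.
Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques.
{\em Acta Arith.} 19:89--104, 1971.

\bibitem{PR}
A.~Prestel and P.~Roquette.
{\em Formally $p$-adic fields}.
Lecture Notes in Mathematics 1050, Springer, 1984.

\bibitem{RM}
S.~L.~Rydin Myerson.
Quadratic forms and systems of forms in many variables.
{\em Invent. Math.} 213:205--235, 2018.

\end{thebibliography}

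\end{document}
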